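\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\ph{\varphi}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Essential Coxeter polytopes in $\H^4$]{Infinitely many essential compact Coxeter polytopes in hyperbolic $4$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinite families of compact hyperbolic Coxeter polytopes, such as garlands and dominoes, are produced from a few blocks by gluing along facets or by passing to reflection subgroups.
Felikson and Tumarkin called a polytope essential if it arises in neither way, and raised the problem of whether the essential polytopes of dimension at least $4$ are finite in number.
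In this paper, we construct infinitely many essential compact Coxeter polytopes in $\H^4$.
They are quasi-arithmetic over $\Q(\sqrt5)$ and fall into infinitely many commensurability classes.
\end{abstract}

\maketitle

\section{Introduction}

A convex polytope $P$ in hyperbolic space $\H^d$ is a Coxeter polytope if its dihedral angles are submultiples of $\pi$.
The reflections in its facets then generate a discrete group $W(P)$ with fundamental domain $P$.
All Coxeter polytopes in this paper are compact.

For $d=2$ and $d=3$ these polytopes are described by the theorems of Poincar\'e and Andreev.
For $d\geq4$ there is no classification, and infinite families are obtained by two operations.
The first replaces $W(P)$ by a reflection subgroup of finite index, as in the work of Allcock \cite{Al}.
The second glues two Coxeter polytopes along congruent facets, as in the garlands of Makarov \cite{Ma}.
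Gluing also underlies the computation of growth functions for infinite families in $\H^4$.
T.~Zehrt and C.~Zehrt \cite{ZZ} expressed the growth function of a garland through those of its blocks.
Umemoto \cite{U} applied their formula to Coxeter dominoes, which are glued from copies of one truncated simplex, and found infinitely many $2$-Salem numbers among their growth rates.
One would like to know whether finitely many blocks account for all Coxeter polytopes of dimension at least $4$.

Felikson and Tumarkin \cite{FT} made this question precise.
They call a Coxeter polytope \emph{essential} if it is minimal with respect to both operations (see Definition \ref{def}).
They proved that a certain large combinatorial class contains only finitely many polytopes, and formulated a conjecture on the finiteness of the number of essential polytopes.
Finiteness holds in the arithmetic case, by the theorems of Nikulin \cite{N} and of Agol, Belolipetsky, Storm and Whyte \cite{ABSW}.
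Bogachev, Douba and Raimbault \cite{BDR} found infinitely many commensurability classes of Coxeter polytopes in $\H^4$ and $\H^5$, but their examples are garlands, built from finitely many blocks.
They also point out that it was not known, for any $d\geq3$, whether quasi-arithmetic Coxeter polytopes in $\H^d$ fall into infinitely many commensurability classes.

Our main result settles both problems in dimension $4$:
\begin{quote}
\emph{There are infinitely many pairwise incommensurable essential compact Coxeter polytopes in $\H^4$, all quasi-arithmetic over $\Q(\sqrt5)$}
\end{quote}
(see Theorems \ref{comm} and \ref{main}).
In particular, no finite set of dominoes generates all Coxeter $4$-polytopes, even if one may also pass to subgroups.
We obtain no result in dimensions $d\geq5$.

The idea is to repeat a block periodically along a neck which is not totally geodesic.
This gives long thin polyhedra $\Phi_k\subset\H^3$ which no plane can cut.
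Over $\Phi_k$ we place a layer of right-angled $120$-cells, and we truncate one end by a hyperplane whose reflection is not integral.
We then cut off Coxeter polytopes as long as this is possible.
The facet $\Phi_k$ and the truncating facet survive, and they force the remaining polytope $P_k$ to generate a maximal reflection group when $2k+1$ is a large prime.

Several ingredients are classical.
Convex unions of right-angled tiles go back to Scott \cite{Sc}, and orthogonal truncation is explained by Vinberg \cite[Proposition 4.4]{V}.
Non-integral reflections are a familiar source of quasi-arithmetic groups which are not arithmetic (cf.\ \cite{V67, BT}).
As in \cite{BDR}, commensurability classes are separated by means of Margulis's theorem on commensurators.

In \S2, we collect the facts on polytopes and discrete groups that we need.
In \S3, we construct $\Phi_k$ and show that it cannot be cut.
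In \S4, we construct $P_k$, and in \S5 we prove the main theorems.

\section{Cocompact hyperbolic Coxeter groups}

\subsection{Acute-angled polytopes}
We write $\circ$ for the Lorentzian inner product of $\R^{d,1}$, and represent points of $\H^d$ by future time-like vectors, not necessarily normalized.
A space-like vector $r$ defines a reflection $s_r$, a hyperplane, and closed half spaces $r^-=\{v\circ r\leq0\}$ and $r^+=\{v\circ r\geq0\}$.
We use the letter $r$ also for this hyperplane, and for a facet with outward normal $r$.
A \emph{mirror} of a group is the hyperplane of one of its reflections.

A polytope is \emph{acute-angled} if no dihedral angle exceeds $\pi/2$.
We use the following facts from \cite[\S\S2--4]{V}.
\begin{enumerate}
\item[(V1)] The outward normals of an acute-angled polytope have pairwise non-positive products.
Conversely, take finitely many space-like vectors with non-positive products which span $\R^{d,1}$ and have an indecomposable Gram matrix.
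If their half spaces $r^-$ have a common interior point, they are the outward normals of an acute-angled polytope, possibly unbounded.
\item[(V2)] A set of $i$ facets of an acute-angled polytope has a common point if and only if its Gram matrix is positive definite.
The intersection is then an acute-angled face of codimension $i$.
In particular, two facets are adjacent whenever their hyperplanes meet.
\item[(V3)] Such a polytope is compact if it has a vertex and each edge has two vertices.
\end{enumerate}

\subsection{Cuts and essential polytopes}

\begin{defi}\label{def}
A \emph{cut} of a Coxeter polytope $P$ is a hyperplane which divides $P$ into two Coxeter polytopes.
We call $P$ \emph{essential} if it has no cut and $W(P)$ is not a proper subgroup of a discrete group generated by reflections.
\end{defi}

Thus $P$ has a cut exactly when it is glued from two Coxeter polytopes.
We say that a hyperplane \emph{crosses} a facet if it meets its relative interior without containing it.
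A hyperplane which divides a polytope into two acute-angled parts is orthogonal to every facet it crosses.
It may also contain faces of codimension two and divide their dihedral angles.

\begin{prop}\label{rat}
Suppose that the Lorentzian form and the facet normals of a compact polytope $P\subset\H^d$ are defined over a field $K\subset\R$.
If a hyperplane $Y$ meets the interior of $P$ and is orthogonal to every facet it crosses, then $Y$ is defined over $K$.
\end{prop}

\begin{proof}
Let $\widehat Y$ be the linear span of $Y$.
The facets of $P\cap Y$ are of two kinds.
One of the first kind lies in a crossed facet of $P$, whose normal is in $\widehat Y$.
One of the second kind is a face of $P$, whose vertices are in $\widehat Y$.
These normals and vertices are defined over $K$, so it suffices to show that they span $\widehat Y$.

If only the first kind occurs, this follows from the compactness of $P\cap Y$.
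Suppose that $F$ is of the second kind and that our vectors do not span $\widehat Y$.
Then they all lie in the span of $F$.
So all other facets of $P\cap Y$ are of the first kind, and their hyperplanes are orthogonal to that of $F$.
Hence $P\cap Y$ contains a ray perpendicular to $F$, which is impossible.
\end{proof}

\subsection{Discrete groups}
We need three theorems on $G=\Isom(\H^4)$.
\begin{enumerate}
\item[(D1)] (Wang \cite{W}) For each $V$, there are only finitely many conjugacy classes of lattices in $G$ of covolume at most $V$.
In particular, covolumes have a positive lower bound.
\item[(D2)] (Margulis \cite[Chapter IX]{M}) The commensurator of a non-arithmetic lattice in $G$ is a lattice.
\item[(D3)] (Zassenhaus, Kazhdan--Margulis; see \cite[Theorem 8.16]{R} and its proof) There is a neighbourhood $\Omega_0$ of the identity such that, for every discrete $\Lambda\subset G$, the set $\log(\Lambda\cap\Omega_0)$ generates a nilpotent Lie algebra.
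\end{enumerate}

\section{Construction of the Coxeter polyhedra $\Phi_k\subset\H^3$}

Put $\ph=(1+\sqrt5)/2$ and $K=\Q(\sqrt5)$.
We use coordinates $(\xi_0;\xi_1,\dots,\xi_4)$ in which the Lorentzian form is
\begin{equation}\label{form}
-\ph\,\xi_0^2+\xi_1^2+\xi_2^2+\xi_3^2+\xi_4^2 .
\end{equation}
This is the form studied by Bugaenko \cite{B}.
In this section we work in the hyperplane $\Pi=\{\xi_4=0\}\cong\H^3$ and omit the last coordinate.

\subsection{The faces of $\Phi_k$}
The vectors
$$
x=(\ph^{-1};\ph,0,0),\quad y=(0;-1,1,0),\quad z=(0;0,-1,1),\quad w=(0;0,0,-1)
$$
are the normals of the Coxeter tetrahedron $[5,3,4]$.
We have $x\circ y=-\ph$ and $y\circ z=z\circ w=-1$, and the other pairs are orthogonal.
We call vectors of square $2$ \emph{long} and vectors of square $1$ \emph{short}.
Thus $x,y,z$ are long and $w$ is short.

The line $\ell=y\cap z$ contains the vertices $c=(\ph;1,1,1)$ and $o=(1;0,0,0)$.
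Their stabilizers $\langle s_x,s_y,s_z\rangle$ and $\langle s_y,s_z,s_w\rangle$ are of types $H_3$ and $B_3$.
They contain the point reflections of $\Pi$
$$
\iota_c(v)=-v-\ph\,(v\circ c)\,c,\qquad \iota_o(\xi_0;\xi_1,\xi_2,\xi_3)=(\xi_0;-\xi_1,-\xi_2,-\xi_3).
$$
The product $g=\iota_o\iota_c$ is a translation along $\ell$ in the direction from $c$ to $o$, and it fixes the vectors $y$ and $z$.
For any vector $r$ we write $r_j=g^jr$.

Consider the short vectors
\begin{align*}
a&=(1;\ph,0,0), & b&=(\ph;\ph,\ph,0), & t&=(\ph;\ph,0,-\ph),\\
p&=(\ph^2;\ph^2,\ph,-\ph), & q&=(\ph^2;\ph,\ph,-\ph^2), & a_1&=(\ph;0,-\ph,-\ph),\\
p'&=(\ph^2;\ph,-\ph,-\ph^2), & q'&=(\ph^2;\ph^2,-\ph,-\ph), & b_1&=(1;0,0,-\ph).
\end{align*}
The formulas for $a_1=ga$ and $b_1=gb$ follow from $a\circ c=b\circ c=-1$.
Similarly, $w_1=(\ph^2;-\ph,-\ph,-\ph^2)$.
Table \ref{gram} lists the products of these vectors.

\begin{table}[h]
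$$
\begin{array}{c|ccccccccc}
 & a & b & p & q & t & q' & p' & b_1 & a_1\\ \hline
x & -\ph & -1 & -\ph & 0 & -1 & -\ph & 0 & 1 & \ph\\
y & \ph & 0 & 1 & 0 & \ph & \ph^3 & 2\ph & 0 & \ph\\
z & 0 & \ph & 2\ph & \ph^3 & \ph & 0 & 1 & \ph & 0\\ \hline
a & & 0 & 0 & \ph & 0 & 0 & \ph & \ph & \ph^2\\
b & & & 0 & \ph & \ph & 2\ph^2 & \ph^4 & \ph^2 & \ph^4\\
p & & & & 0 & 0 & \ph^3 & 2\ph^2 & \ph & \ph^4\\
q & & & & & 0 & 2\ph^2 & \ph^3 & 0 & 2\ph^2\\
t & & & & & & 0 & 0 & 0 & \ph\\
q' & & & & & & & 0 & \ph & \ph\\
p' & & & & & & & & 0 & 0\\
b_1 & & & & & & & & & 0
\end{array}
$$
\caption{The values of $-r\circ r'$}
\label{gram}
\end{table}

For $k\geq2$, let $\Phi_k\subset\Pi$ be the intersection of the half spaces $r^-$, where $r$ runs through the $7k+1$ vectors
\begin{equation}\label{normals}
x,\ y,\ z,\ q_0,\ p'_0,\ w_k,\qquad a_j,\ b_j\ (1\leq j\leq k),\qquad t_j,\ p_j,\ q_j,\ p'_j,\ q'_j\ (1\leq j\leq k-1).
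\end{equation}

\begin{prop}\label{phi}
$\Phi_k$ is a compact Coxeter polyhedron whose faces are given by Table \ref{faces}.
Its dihedral angle is $\pi/5$ at the edge $xy$, $\pi/3$ at $yz$, and $\pi/4$ at $xb_1$, $zw_k$, $yp_j$ and $zp'_j$.
All other dihedral angles are right.
\end{prop}

\begin{table}[h]
$$
\begin{array}{c|l||c|l}
p_j & y,\ b_j,\ a_j,\ t_j,\ q_j & x & y,\ z,\ p'_0,\ b_1,\ q_0\\
q_j & y,\ p_j,\ t_j,\ b_{j+1} & q_0 & y,\ x,\ b_1\\
p'_j & z,\ a_{j+1},\ b_{j+1},\ t_j,\ q'_j & p'_0 & z,\ a_1,\ b_1,\ x\\
q'_j & z,\ p'_j,\ t_j,\ a_j & w_k & y,\ z,\ a_k,\ b_k\\
t_j & a_j,\ p_j,\ q_j,\ b_{j+1},\ p'_j,\ q'_j & a_k & z,\ w_k,\ b_k,\ p'_{k-1}\\
a_j & z,\ q'_j,\ t_j,\ p_j,\ b_j,\ p'_{j-1} & b_k & y,\ w_k,\ a_k,\ p'_{k-1},\ t_{k-1},\ q_{k-1}\\
b_j & y,\ p_j,\ a_j,\ p'_{j-1},\ t_{j-1},\ q_{j-1} & & \\ \hline
y & \multicolumn{3}{l}{z,\ x,\ q_0,\ b_1,\ p_1,\ q_1,\ b_2,\ p_2,\ q_2,\dots,\ b_k,\ w_k}\\
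z & \multicolumn{3}{l}{y,\ x,\ p'_0,\ a_1,\ q'_1,\ p'_1,\ a_2,\ q'_2,\ p'_2,\dots,\ a_k,\ w_k}
\end{array}
$$
\caption{The neighbours of each face in cyclic order. Here $1\leq j\leq k-1$, and in the list for $b_1$ the symbol $t_0$ is to be read as $x$.}
\label{faces}
\end{table}

\begin{proof}
Put $E_j=\{t_j,p_j,q_j,p'_j,q'_j,a_{j+1},b_{j+1}\}$.
Each $r\in E_0\cup\{w_1\}$ satisfies $r\circ w\geq\ph$ and $r\circ o<0$.
Since $o$ lies on the plane $w$, this gives $r^+\subset w^+$.
Hence $r^+\subset w_j^+$ for all $r\in E_i\cup\{w_i\}$ with $i\geq j$.

Next, each $r\in\{x,a,b,t,p,q,p',q'\}$ satisfies $r\circ w_1\leq-\ph^3$, and $o$ is interior to both $r^-$ and $w_1^-$.
So $r^+$ and $w_1^+$ are disjoint.
It follows that every pair in \eqref{normals} has disjoint outer half spaces, except possibly the translates of the pairs in Table \ref{gram}, the pairs among $x,y,z$, and the pairs of $w_k$ with $y,z,a_k,b_k$.
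The products of $w_k$ with these four vectors are $0,-1,0,0$.
The vectors of the table having a positive product with $x$ do not occur in \eqref{normals}.

Thus all products in \eqref{normals} are non-positive.
A point of $\ell$ between $c$ and $o$, moved slightly into $y^-\cap z^-$, is interior to all the half spaces.
So (V1) applies.
A long and a short plane with product at most $-\ph$ do not meet, since $\ph>\sqrt2$.
By (V2), the adjacent pairs and their angles are those stated.

Each face forms a positive definite triple with any two consecutive neighbours in Table \ref{faces}.
Indeed, $\{x,y,z\}$ and $\{y,z,w_k\}$ are of types $H_3$ and $B_3$, and in every other such triple one vector is orthogonal to the other two.
So each edge has two vertices, and (V3) applies.
\end{proof}

Let $\sigma_k=[c,o_k]\subset\ell$ be the edge $yz$.
The points $o_0,\dots,o_{k-1}$ are interior to it.
The vertices of $\Phi_k$ are images of finitely many fixed points under $g^0,\dots,g^k$.
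Hence $\Phi_k$ lies within a distance of $\sigma_k$ that is bounded independently of $k$.

\subsection{No plane cuts $\Phi_k$}

\begin{prop}\label{nocut}
The polyhedron $\Phi_k$ has no cut.
\end{prop}

\begin{proof}
Suppose that $Y$ is a cut, with normal $\nu$.
By Proposition \ref{rat}, we may take $\nu$ defined over $K$.
Applying (V2) to the two parts, we obtain the following.
\begin{itemize}
\item[$(*)$] If $Y$ meets the plane of a face $r$ at an angle other than $\pi/2$, then $Y$ contains an edge of $r$.
\end{itemize}

\emph{Step 1. If $Y$ contains an edge $rr'$, then $r$ and $r'$ are short and $\nu$ is proportional to $r-r'$.}

Write $\nu=\alpha r-\beta r'$ with $\alpha,\beta\in K$ positive.
Let $\delta$ be the Gram determinant of $r,r'$, and let $\psi$ be either part of the dihedral angle.
Then $\delta^{-1}\tan^2\psi$ is a square in $K$.

A right angle can only be divided as $\frac\pi4+\frac\pi4$ or $\frac\pi3+\frac\pi6$.
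For a right angle $\delta\in\{1,2,4\}$, and none of $2$, $3$, $6$ is a square in $K$.
So the angle is bisected, and $r,r'$ have the same length.

An angle $\pi/4$ can only be divided as $\frac\pi8+\frac\pi8$, $\frac\pi6+\frac\pi{12}$ or $\frac\pi5+\frac\pi{20}$.
Here $\delta=1$, and none of $\tan\frac\pi8$, $\tan\frac\pi6$, $\tan\frac\pi5$ lies in $K$.
So this case does not occur.

It remains to exclude the edges between two long faces.
These are the three edges at $c$.
If $Y$ contained one of them, it would cross the third face at $c$ and be orthogonal to it.
But
$$
(\alpha x-\beta y)\circ z=\beta,\qquad(\alpha y-\beta z)\circ x=-\alpha\ph,\qquad(x-z)\circ y=1-\ph
$$
are all nonzero.

\emph{Step 2. $Y$ contains no edge.}

Otherwise, we may take $\nu=r-r'$ for two adjacent short faces, so that $\nu$ is long.
By $(*)$ and Step 1, each of $\nu\circ x$, $\nu\circ y$, $\nu\circ z$ is zero or has absolute value at least $2$.
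The pair $(-r\circ y,\,-r\circ z)$ does not depend on the index of $r$, and its values are
$$
\begin{array}{c|c|c|c|c|c|c|c}
a & b & t & p & p' & q & q' & w\\ \hline
(\ph,0) & (0,\ph) & (\ph,\ph) & (1,2\ph) & (2\ph,1) & (0,\ph^3) & (\ph^3,0) & (0,1)
\end{array}
$$
The edges between short faces are of the types
$$
ab,\ at,\ bt,\ pa,\ pb,\ pt,\ pq,\ qt,\ p'a,\ p'b,\ p't,\ p'q',\ q't,\ wa,\ wb,\qquad qb,\ q'a .
$$
For each of the first fifteen, one of $|\nu\circ y|$ and $|\nu\circ z|$ equals $\ph-1$, $1$ or $\ph$.
So only the edges $q_jb_{j+1}$ and $q'_ja_j$ remain.

The edge $q_0b_1$ is excluded by $(q_0-b_1)\circ x=1$.
For the others, where $1\leq j\leq k-1$, we use the identities
$$
q-b_1=b+w,\qquad q'-a=a_1+(0;1,0,0).
$$
They show that $\nu=r''+e$, where $r''$ is the face $b_j$ or $a_{j+1}$, and $e$ is a short vector orthogonal to $r''$ whose plane passes through $o_j$.
So $Y$ meets the plane $r''$ at the angle $\pi/4$.
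By $(*)$ and Step 1, $r''-\nu=-e$ must be the normal of a face.
This is impossible, because $o_j$ is interior to the edge $yz$.

\emph{Step 3.}
Now $Y$ contains no vertex either.
Otherwise it would cross two faces at that vertex, and so be perpendicular to their common edge at its endpoint.
Since all face angles are at most $\pi/2$, the polyhedron would then lie on one side of $Y$.

Therefore $Y$ crosses a cycle of at least three faces.
It crosses each of them along the common perpendicular of two sides, and this perpendicular is not itself a side.
If two sides of a polygon are joined by a side with right angles at both ends, that side is their common perpendicular.
So $Y$ cannot cross a triangle, a quadrilateral with three right angles, or a right-angled pentagon.
By Proposition \ref{phi}, all the faces $p_j,p'_j,q_j,q'_j$ and $w_k$ are of these kinds.

Suppose that $Y$ crosses $a_j$.
It can enter and leave only through $z$, $b_j$ or $t_j$.
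In the polygon $a_j$, the side $t_j$ is joined to $z$ by the side $q'_j$, and to $b_j$ by the side $p_j$, with right angles at both ends.
So $Y$ passes from $z$ to $b_j$.
Likewise, in the polygon $b_j$ the side $t_{j-1}$ (or $x$, if $j=1$) is joined in this way to $y$ by $q_{j-1}$, and to $a_j$ by $p'_{j-1}$.
So $Y$ can cross $b_j$ only from $a_j$ to $y$.

It follows that $Y$ crosses no $t_j$.
It does not cross $x$, because the only sides of $x$ still available are the adjacent sides $y$ and $z$.
Hence $Y$ crosses $z$, $a_j$, $b_j$ and $y$ for some $j$.
These four vectors are linearly independent, since $y,z,a,b$ are.
So $\nu=0$, a contradiction.
\end{proof}

\section{Construction of the Coxeter polytopes $P_k\subset\H^4$}

We extend all vectors of \S3 by $\xi_4=0$, and we let $g,\iota_c,\iota_o$ act trivially on $\xi_4$.
The corresponding hyperplanes of $\H^4$ are orthogonal to $\Pi$, and we call them \emph{vertical}.
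Put
$$
n=(0;0,0,0,-1),\qquad f=w-n,\qquad u=b_1-n,\qquad h=(\ph;1,1,1,\ph^3).
$$

\subsection{A truncated layer of $120$-cells}
The vectors $x,y,z,f,n$ are the normals of the Coxeter simplex $[5,3,3,4]$.
Let $W$ be its group.
We call the images of $\Pi$ under $W$ \emph{walls}.
They divide $\H^4$ into regular right-angled $120$-cells.
Two distinct walls are orthogonal or ultraparallel.
Any other mirror of $W$ meets a wall, if at all, at the angle $\pi/2$ or $\pi/4$.

The hyperplane $w=s_f(n)$ is a wall.
The group $\langle s_x,s_y,s_z,s_w\rangle\subset W$ fixes $n$, and it contains $g$, $\iota_c$ and all signed permutations of $\xi_1,\xi_2,\xi_3$.
Up to such permutations, the nine short vectors of Table \ref{gram} are $a=s_x(0;-1,0,0,0)$, $\iota_c(a)$ and $\iota_c(w)$.
So all short vectors in \eqref{normals} define walls, and $u$ is an image of $f$ under $W$.

Let $C$ be the $120$-cell containing the simplex.
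It has one facet in $\Pi$.
Let $U$ be the union of the images of $C$ under the group generated by the reflections in the twelve facets adjacent to that one.
This group is a standard subgroup of $W(C)$.
Hence $U$ is convex, and the walls meeting the interior of $U$ are the mirrors of this subgroup, so they are orthogonal to $\Pi$.
The set $U$ is a layer over $\Pi$ in the half space $n^-$.
It is bounded by $\Pi$ and by walls disjoint from $\Pi$, which we call \emph{top walls}.
Define
$$
P'_k=U\cap u^-\cap\bigcap_r r^-,\qquad P^0_k=P'_k\cap h^-,
$$
where $r$ runs through \eqref{normals}.
The half space $b_1^-$ is redundant here, since it contains $u^-\cap n^-$.

\begin{prop}\label{layer}
$P^0_k$ is a compact Coxeter polytope defined over $K$.
It has $\Phi_k$ as a facet.
Its facet $\Delta$ in the hyperplane $h$ is a tetrahedron, whose neighbours $x,y,z,u$ are orthogonal to it.
There is a constant $R$, independent of $k$, such that $P^0_k$ lies within distance $R$ of $\sigma_k$.
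\end{prop}

\begin{proof}
We have $P'_k\cap\Pi=\Phi_k$, and the orthogonal projection to $\Pi$ maps $P'_k$ into $\Phi_k$.
Since $U$ lies within bounded distance of $\Pi$, the polytope $P'_k$ is compact and the constant $R$ exists.

We check the dihedral angles of $P'_k$.
Those between two walls are right.
Those among $\Pi$ and the vertical facets are right or are given by Proposition \ref{phi}.
The products of $u$ with $n,x,y,z$ are $-1,-1,0,-\ph$, which give the angles $\pi/4,\pi/3,\pi/2,\pi/5$.
Its product with a short vertical normal $r\neq b_1$ is $b_1\circ r$, which is $0$ or at most $-\ph$.

It remains to consider a facet $r\in\{x,y,z,u\}$ adjacent to a top wall $e$.
Their angle is $\pi/4$, $\pi/2$ or $3\pi/4$.
In the last case the wall $e'=s_r(e)$ meets the interior of $P'_k$, so it is orthogonal to $\Pi$.
If $r\neq u$, then $e$ is orthogonal to $\Pi$ too, which is false.
If $r=u$, then $e'\circ b_1=e'\circ u=\pm1$ for the short normal $e'$.
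So $e'$ is the wall $b_1$, which does not meet the interior of $P'_k$.
Hence $P'_k$ is a Coxeter polytope.

The vector $h$ is orthogonal to $x,y,z,u$, and $h\circ h=6\ph+7$.
The Coxeter graph of $x,y,z,u$ is a cycle with labels $5,3,5,3$.
This is the graph of a compact tetrahedron, so these four facets bound a compact tetrahedron $\Delta$ in the hyperplane $h$.

Let $r$ be any other facet normal of $P'_k$.
It has non-positive products with $x,y,z,u$, so its projection to $h^\perp$ lies in the cone over $\Delta$.
This projection is time-like or zero.
Hence the hyperplane $r$ is ultraparallel or equal to the hyperplane $h$.

The points $c-\lambda n$ with $0\leq\lambda\leq1$ form an edge of the simplex of $W$, and they lie on the edge $xyz$ of $P'_k$.
The hyperplane $h$ meets this edge transversally at $\lambda=2\ph^{-4}<1$.
So it is not a facet of $P'_k$, and its intersection with $P'_k$ is $\Delta$.
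It is therefore a cut.
It is disjoint from $\Pi$, and $c\circ h<0$, so $\Phi_k$ lies in $h^-$.
\end{proof}

\subsection{Removing all cuts}
Let $P\subset P^0_k$ be a Coxeter polytope having $\Phi_k$ as a facet.
Each face of $\Phi_k$ lies in one further facet of $P$, which we call its \emph{lateral facet}.

\begin{prop}\label{lateral}
\begin{enumerate}
\item At each edge of $\Phi_k$, at least one of the two lateral facets is vertical.
\item The lateral facets of $x,y,z,b_1$ lie in the hyperplanes $x,y,z,u$.
\item $W(P)$ contains the reflections in the vertical hyperplanes $w_k$, $p_j$ and $p'_j$ for $1\leq j\leq k-1$.
\end{enumerate}
\end{prop}

\begin{proof}
The link in $P$ of an edge of $\Phi_k$ is a spherical Coxeter triangle.
The length of one side is the dihedral angle $\theta$ of $\Phi_k$ at that edge.
The angles at the ends of this side are those between $\Phi_k$ and the two lateral facets.

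The triangle $(2,2,m)$ has sides $\pi/2,\pi/2,\pi/m$, the last joining two right angles.
The sides of the triangles $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$ are, to the precision shown,
$$
(54.7^\circ,54.7^\circ,70.5^\circ),\qquad(35.3^\circ,45^\circ,54.7^\circ),\qquad(20.9^\circ,31.7^\circ,37.4^\circ).
$$
The side of length $45^\circ$ joins the angles $\pi/2$ and $\pi/4$.
So if $\theta=\pi/3$ or $\pi/5$, both lateral facets are vertical.
If $\theta=\pi/4$, one is vertical and the other makes the angle $\pi/2$ or $\pi/4$ with $\Phi_k$.
If $\theta=\pi/2$, at least one is vertical.
This proves (1), and (2) for $x,y,z$.

Each of $b_1,w_k,p_j,p'_j$ has an edge with $\theta=\pi/4$.
So the lateral facet of such a face $r$ has normal $r$ or $r-n$.
For $r=b_1$ the normal is $u$, because $P\subset u^-$.
Finally, (3) follows from $s_{r-n}(n)=r$.
\end{proof}

\begin{prop}\label{survive}
Suppose that $\Delta$ is also a facet of $P$.
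Then every cut of $P$ leaves $\Phi_k$ and $\Delta$ as facets of one of the two parts.
\end{prop}

\begin{proof}
Let $Y$ be a cut, and suppose first that it crosses $\Phi_k$.
Then $Y$ is orthogonal to $\Pi$.
We claim that $Y\cap\Pi$ is a cut of $\Phi_k$.
It divides $\Phi_k$ into two acute-angled polyhedra by (V2), so it is orthogonal to the faces it crosses.

Suppose that it contains an edge of $\Phi_k$.
Then $Y$ divides the link of this edge in $P$ into two Coxeter triangles.
The dividing arc is perpendicular to the side corresponding to $\Phi_k$ at an interior point, and it ends at the opposite vertex.
By Proposition \ref{lateral}(1), a second perpendicular from this vertex meets the side at an endpoint.
So the vertex is a pole of the side.
The two parts of the side are therefore equal to the two parts of the opposite angle, which are submultiples of $\pi$.
This proves the claim, and contradicts Proposition \ref{nocut}.

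Hence $\Phi_k$ is a facet of one part $P_-$.
Suppose that a vertex $v$ of $\Delta$ is not in $P_-$.
By Proposition \ref{lateral}(2), $P_-$ has facets in all the hyperplanes $x,y,z,u$.
So $Y$ crosses the three of these facets of $P$ which contain $v$, and it is orthogonal to them.
Then $Y$ and $h$ are distinct hyperplanes perpendicular to the same line, so they are disjoint.
Thus no vertex of $\Delta$ is in $P_-$, and $Y$ is orthogonal to all of $x,y,z,u$.
This means that $Y$ is the hyperplane $h$, a contradiction.
\end{proof}

We now start from $P^0_k$.
Whenever the current polytope has a cut, we choose one and keep the part with the facets $\Phi_k$ and $\Delta$.
By (D1), each step lowers the volume by at least a fixed positive amount, so the process stops.
We call the result $P_k$.

Thus $P_k\subset P_k^0$ is a Coxeter polytope \emph{without cuts}, having $\Phi_k$ and $\Delta$ as facets.
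By Proposition \ref{rat}, it is defined over $K$.

\section{Main theorems}

Let $\mathcal N$ be the set of integers $k\geq2$ such that $2k+1$ is prime.

\subsection{Commensurability classes}

\begin{prop}\label{escape}
Let $\Lambda$ be a cocompact lattice in $\Isom(\H^4)$.
Then $W(P_k)$ is conjugate to a subgroup of $\Lambda$ for only finitely many $k\in\mathcal N$.
\end{prop}

\begin{proof}
We first show that, for distinct $k,k'\in\mathcal N$, the group $\Gamma$ generated by $W(P_k)$ and $W(P_{k'})$ is not discrete.
By Proposition \ref{lateral}, $W(P_k)$ contains $\iota_c\in\langle s_x,s_y,s_z\rangle$ and $g^k\iota_og^{-k}\in\langle s_y,s_z,s_{w_k}\rangle$.
So it contains
$$
g^k\iota_og^{-k}\iota_c=g^{2k+1}.
$$
Since $2k+1$ and $2k'+1$ are coprime, $\Gamma$ contains $g$.
It therefore contains $s_w=g^{-k}s_{w_k}g^k$, as well as $s_h$.
The hyperplanes $w$ and $h$ meet at an angle $\theta$ with
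$$
4\cos^2\theta=\frac{4}{6\ph+7}.
$$
This number has norm $16/55$, so it is not an algebraic integer.
Hence $s_ws_h$ is a rotation of infinite order, and $\Gamma$ is not discrete.

Now suppose that $\gamma_kW(P_k)\gamma_k^{-1}\subset\Lambda$ for infinitely many $k\in\mathcal N$.
Multiplying $\gamma_k$ by elements of $\Lambda$, we may assume that the points $\gamma_k(c)$ stay in a compact set.
Then $\gamma_k$ sends the hyperplanes $x,y,z,n,h$ into a fixed finite set of mirrors of $\Lambda$.
These five vectors form a basis, so there are only finitely many possibilities for $\gamma_k$.
Hence $\gamma_k=\gamma_{k'}$ for some $k\neq k'$, which contradicts the first paragraph.
\end{proof}

\begin{theo}\label{comm}
The groups $W(P_k)$ are quasi-arithmetic over $\Q(\sqrt5)$ and are not arithmetic.
Each commensurability class contains $W(P_k)$ for only finitely many $k\in\mathcal N$.
\end{theo}

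\begin{proof}
The group $W(P_k)$ consists of matrices over $K$ preserving \eqref{form}, and the Galois conjugate of this form is positive definite.
So $W(P_k)$ is quasi-arithmetic.

By Vinberg's criterion \cite{V67}, if a cocompact reflection group is arithmetic, then $4(e\circ e')^2$ is an algebraic integer for any two unit normals $e,e'$ of its facets.
For the facets $\Phi_k$ and $\Delta$, this number is $4\ph^6/(6\ph+7)$, which has norm $16/55$.
So $W(P_k)$ is not arithmetic.

By (D2), all groups in the commensurability class of $W(P_k)$ are conjugate into one cocompact lattice.
The last assertion now follows from Proposition \ref{escape}.
\end{proof}

\subsection{Essential polytopes}
It remains to exclude larger reflection groups.
Proposition \ref{escape} will deal with those of small covolume.
For the others, we show that no mirror can run along the inside of $P_k$.
Put $\Gamma_0=\langle s_y,s_z,s_p,s_{p'}\rangle$.

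\begin{prop}\label{unif}
There is an open neighbourhood $\Omega$ of the identity in $\Isom(\H^4)$ such that $\Lambda\cap\Omega=\{1\}$ for every discrete group $\Lambda\supset\Gamma_0$.
\end{prop}

\begin{proof}
The vectors $y,z,p,p'$ form a basis of $n^\perp$ with an indecomposable Gram matrix.
So the only proper nonzero $\Gamma_0$-invariant subspaces of $\R^{4,1}$ are $n^\perp$ and $\R n$.

Suppose that there are elements $\lambda_i\neq1$ of discrete groups containing $\Gamma_0$, with $\lambda_i\to1$.
Passing to a subsequence, we may assume that $\log\lambda_i/\|\log\lambda_i\|$ tends to some $\zeta\neq0$ in $\mathfrak{so}(4,1)$.
Let $S\subset\Gamma_0$ be finite.
By (D3), the elements $\Ad(\gamma)\log\lambda_i$, $\gamma\in S$, generate a nilpotent Lie algebra for large $i$.
All their brackets of length $11$ vanish, and by continuity the same holds for the elements $\Ad(\gamma)\zeta$.
So the orbit $\Ad(\Gamma_0)\zeta$ generates a nilpotent Lie algebra.
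Its centre $\mathfrak z$ is nonzero and is normalized by $\Gamma_0$.

The common kernel of $\mathfrak z$ in $\R^{4,1}$ is $\Gamma_0$-invariant and has dimension at most $3$, so it lies in $\R n$.
Hence the connected abelian group $\exp\mathfrak z$ has no fixed point in $\H^4$.
It then contains a parabolic or loxodromic element, and it fixes exactly one or two points at infinity.
These points span a $\Gamma_0$-invariant subspace, which is impossible.
\end{proof}

\begin{prop}\label{short}
There is a constant $D$ with the following property.
Let $k\geq2$, let $\Lambda\supset W(P_k)$ be a discrete group, and let $Y$ be a mirror of $\Lambda$ meeting the interior of $P_k$.
Then $Y\cap P_k$ has diameter at most $D$.
\end{prop}

\begin{proof}
Suppose that there are $k_i$, $\Lambda_i$ and $Y_i$ such that $Y_i\cap P_{k_i}$ contains a segment whose length tends to infinity.
This segment lies within distance $R$ of $\sigma_{k_i}$.
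So its midpoint is at bounded distance from a point $o_{j_i}$, and $1\leq j_i\leq k_i-1$ for large $i$.

Put $\Lambda'_i=g^{-j_i}\Lambda_ig^{j_i}$ and $Y'_i=g^{-j_i}Y_i$.
By Proposition \ref{lateral}, $\Lambda'_i$ contains $\Gamma_0$ and $s_n$.
The translated segments converge to $\ell$.
Passing to a subsequence, we may assume that unit normals $\nu_i$ of $Y'_i$ converge to the normal $\nu$ of a hyperplane containing $\ell$.

Let $F=\langle s_y,s_z,s_n,s_\nu\rangle$ and $F_i=\langle s_y,s_z,s_n,s_{\nu_i}\rangle\subset\Lambda'_i$.
Each element of $F$ is a limit of elements of the $F_i$.
So $F\cap\Omega=\{1\}$ by Proposition \ref{unif}.
Since $F$ fixes $\ell$ pointwise, it is finite.
By Proposition \ref{unif} again, the finitely many defining relations of $F$ hold in $F_i$ for large $i$.
Thus $F_i$ is a quotient of $F$, and it fixes a point, which lies on $\ell$.

The products of $\nu_i$ with $y,z,n$ now take only finitely many values, so they eventually equal their limits.
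Then $\nu_i-\nu$ is orthogonal to $y,z,n$, hence to $\nu$, and it has square zero.
It is also orthogonal to the fixed point of $F_i$, which is time-like.
So $\nu_i=\nu$, and $Y_i$ contains $\ell$ for large $i$.

Since $Y_i$ meets the interior of $P_{k_i}$, it is not a mirror of the group $\langle s_y,s_z,s_n\rangle$ of type $A_2\times A_1$.
None of $A_3$, $B_3$, $H_3$ has a reflection subgroup of this type.
So the reflection in $Y_i$ enlarges it to a group of type $I_2(3m)\times A_1$ with $m\geq2$, and $Y_i$ is vertical.
But $Y_i$ passes through $c$.
Together with $s_x,s_y,s_z$, its reflection then generates a finite reflection group of rank $3$ properly containing $H_3$.
There is no such group.
\end{proof}

\begin{theo}\label{main}
For all but finitely many $k\in\mathcal N$, the Coxeter polytope $P_k$ is essential.
Consequently, there are infinitely many pairwise incommensurable essential compact Coxeter polytopes in $\H^4$.
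\end{theo}

\begin{proof}
By construction, $P_k$ has no cut.
Suppose that, for infinitely many $k\in\mathcal N$, the group $W(P_k)$ is properly contained in a discrete reflection group $\Lambda_k$.
The mirrors of $\Lambda_k$ divide $P_k$ into at least two congruent Coxeter polytopes, which we call tiles.
By (D1) and Proposition \ref{escape}, the volume of a tile tends to infinity with $k$.

Let $\rho:\H^4\to\ell$ be the orthogonal projection.
For an interval $J\subset\ell$ of length $2D$, the points of $\rho^{-1}(J)$ within distance $R$ of $\ell$ form a set of finite volume $V$, independent of $J$.
Fix $k$ such that a tile has volume greater than $V$, and let $Y$ be a mirror of $\Lambda_k$ meeting the interior of $P_k$.

We claim that no other mirror $Y'$ meets both $Y\cap P_k$ and the interior of $P_k$.
If one did, then by Proposition \ref{short} the set $(Y\cup Y')\cap P_k$ would project into an interval $J$ of length $2D$.
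The hyperplanes $Y$ and $Y'$ divide $P_k$ into at least three regions, each a union of tiles.
The part of $P_k$ projecting to either side of $J$ is convex and misses $Y\cup Y'$, so it lies in a single region.
Hence some region is contained in $\rho^{-1}(J)$.
It has volume at most $V$, which is impossible.

By the claim, no mirror divides a dihedral angle which $Y$ forms in either part of $P_k$.
So each of these angles is a dihedral angle of a tile.
The other angles of the two parts are angles of $P_k$.
Thus $Y$ is a cut of $P_k$, a contradiction.

The last assertion follows from Theorem \ref{comm}, since $\mathcal N$ is infinite.
\end{proof}

An essential polytope cannot result from either operation of \S1.
So we obtain the following.

\begin{cor}
There is no finite set of compact Coxeter polytopes in $\H^4$ from which all others can be obtained by repeatedly gluing along facets and passing to reflection subgroups of finite index.
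\end{cor}

\end{document}
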